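\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The sharp uniqueness threshold]{The sharp uniqueness threshold for degenerate Monge--Amp\`ere equations with distance-weighted measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$, $p>0$ and $p\ne n$. We prove that the equation $\det D^2u=|u|^p\dist(\cdot,\partial\Omega)^{-\alpha}$ has exactly one nonzero convex solution with zero boundary values on every bounded convex domain $\Omega\subset\R^n$ if and only if $\alpha<2$. For $p>n$, we obtain uniqueness for all densities $h\rho^{-2}$, with $h$ log-concave and $\rho$ concave, against which the distance to the boundary is integrable. At $\alpha=2$ the finite-energy solution is still unique, although a cube carries infinitely many solutions. For $2<\alpha\le n+1$, uniqueness fails even in the finite-energy class. For $0<p<n$, we prove uniqueness for every Borel measure, removing both the finite-energy and the integrability assumptions from a theorem of Gu.
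\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper determines when the degenerate Monge--Amp\`ere equation with a distance-weighted measure is uniquely solvable on all bounded convex domains.

Throughout, $\Omega\subset\R^n$ is a bounded convex domain, $n\ge2$, and $\delta:=\dist(\cdot,\partial\Omega)$. Given $p>0$ and a Borel measure $\nu$ on $\Omega$, we consider
\begin{equation}\label{general}
\mu_u=|u|^p\nu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\mu_u$ is the Monge--Amp\`ere measure of $u$. The main example is
\begin{equation}\label{weighted}
\det D^2u=|u|^p\delta^{-\alpha}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
A \emph{solution} always means a nonzero convex Aleksandrov solution in $C(\overline\Omega)$.

\subsection{History and related work}
For Lebesgue measure, Lions \cite{Lions} solved the eigenvalue problem $p=n$ on smooth uniformly convex domains. On such domains Tso \cite{Tso} proved existence for $p\ne n$ and uniqueness for $p<n$. Le \cite{Le18} extended these results to all bounded convex domains. Uniqueness for all $p>n$ was obtained recently by Zhou \cite{Zhou}, by applying the Brunn--Minkowski inequality along the path of infimal convolutions joining two solutions.

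General measures were studied by Lu and Zeriahi \cite{LZ} and by Le \cite{LeVar}. For $0<p<n$, Le proved existence when $\nu(\Omega)>0$ and
\begin{equation}\label{moment}
\int_\Omega\delta\,d\nu<\infty.
\end{equation}
He also proved a comparison principle when $\nu$ has compact support or a positive continuous density on $\overline\Omega$. Gu \cite[Theorem 1.1]{Gu} showed that, under \eqref{moment} and for $0<p<n$, there is at most one solution of finite energy, and asked whether the energy assumption is needed. For $p>n$, he found a measure carried by two spheres which admits three solutions \cite[Theorem 1.3]{Gu}. Uniqueness for $p>n$ therefore requires some structure of $\nu$.

For \eqref{weighted}, condition \eqref{moment} means $\alpha<2$. When $0\le\alpha<2$, Gu's results give uniqueness if $p<n$ and $p-\alpha>n(\alpha-1)-2$, and uniqueness of the eigenpair, up to scaling of the eigenfunction, if $p=n$. Nie \cite{Nie} studies boundary slopes and nonexistence for related equations. \emph{These works leave open the remaining subcritical exponents and the whole range $p>n$, $\alpha>0$.} In the latter range the weight $\delta^{-\alpha}$ is log-convex and unbounded, so the concavity used in \cite{Zhou} is not available.

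In one dimension, uniqueness for $-U''=KU^p$ under conditions on the weight $K$ has been studied by ODE methods; see \cite{Korman,Tanaka} and the references there.

\subsection{Standard notions}
For a convex function $w$ and a Borel set $E\subset\Omega$, we have $\mu_w(E)=|\partial w(E)|$. Let $\K$ be the set of convex $w\in C(\overline\Omega)$ vanishing on $\partial\Omega$. The energy and the finite-energy class are
\[
I[w]:=\int_\Omega|w|\,d\mu_w,\qquad \E:=\{w\in\K:I[w]<\infty\}.
\]
We write $x=(x',x_n)$, and $\Lip_c$ for Lipschitz functions with compact support. Positive constants $c,C$ may vary from one occurrence to the next.

\subsection{Main results}

\begin{thm}[Sharp uniqueness threshold]\label{main}
Let $n\ge2$, $p>0$, $p\ne n$, and $\alpha\in\R$. Problem \eqref{weighted} has exactly one solution on every bounded convex domain in $\R^n$ if and only if $\alpha<2$.
\end{thm}

Together with \cite[Corollary 1.11]{Gu}, which treats $p=n$, this settles uniqueness in the entire range $p>0$, $0\le\alpha<2$ considered in \cite{Gu}. The principal part of Theorem \ref{main} is the following result.

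\begin{thm}[Uniqueness for supercritical equations]\label{super}
Let $p>n$ and $\nu=h\rho^{-2}\,dx$, where $h,\rho:\Omega\to(0,\infty)$, and $\log h$ and $\rho$ are concave.
\begin{itemize}
\item[(i)] If \eqref{moment} holds, then \eqref{general} has exactly one solution.
\item[(ii)] If $\rho$ is not the minimum of two affine functions, then \eqref{general} has exactly one solution in $\E$.
\end{itemize}
In both cases this solution is Lipschitz on $\overline\Omega$.
\end{thm}

\begin{rem}\label{distrem}
For $\alpha\le2$, the weight $\delta^{-\alpha}$ corresponds to $\rho=\delta$ and $h=\delta^{2-\alpha}$. Part (i) applies when $\alpha<2$; the case $\alpha=0$ is Zhou's theorem. Part (ii) applies also when $\alpha=2$, because $\partial\Omega$ is not contained in two hyperplanes. We do not know whether uniqueness in $\E$ persists when the hypotheses of (i) and (ii) both fail.
\end{rem}

For $p<n$, no assumption on the measure or on the energy is needed.

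\begin{thm}[Comparison and uniqueness for subcritical equations]\label{sub}
Let $0<p<n$ and let $\nu$ be a Borel measure on $\Omega$. Let $u\in\K$, and let $v\in C(\overline\Omega)$ be convex and negative in $\Omega$. If $\mu_u\le|u|^p\nu$ and $\mu_v\ge|v|^p\nu$, then $v\le u$. In particular, \eqref{general} has at most one solution.
\end{thm}

\begin{cor}[Endpoint H\"older estimate]\label{holder}
If $p>0$, $0\le\alpha<2$ and $p-\alpha<n-2$, then the solution of \eqref{weighted} satisfies $|u|\le C(n,p,\alpha,\Omega)\,\delta^{\frac{2-\alpha}{n-p}}$.
\end{cor}

These two statements answer the questions in \cite[Remarks 1.2 and 1.6]{Gu}. The exponent in Corollary \ref{holder} is optimal by \cite[Theorem 1.7]{Gu}. Our last theorem describes how unique solvability fails for $\alpha\ge2$.

\begin{thm}[Failure at and above the threshold]\label{sharp}
Let $\alpha^*:=1+\frac{n(p+1)}{n+1}$. Problem \eqref{weighted} has
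\begin{itemize}
\item[(i)] no solution in the cube $(-1,1)^n$ if $0<p<n$ and $\alpha\ge2$;
\item[(ii)] infinitely many solutions in this cube if $p>n$ and $\alpha=2$;
\item[(iii)] at least two finite-energy solutions in $\{|x'|^\kappa+|x_n|/\e<1\}$ if $p>n$, $2<\alpha\le n+1$, $\kappa=\frac{2(n-1)}{\alpha-2}$, and $\e>0$ is small;
\item[(iv)] infinitely many radial solutions in the unit ball if $p>n$ and $n+1\le\alpha<\alpha^*$;
\item[(v)] no radial solution in the unit ball if $p>n$ and $\alpha\ge\alpha^*$.
\end{itemize}
\end{thm}

Thus, for each $p>n$, the exponent $2$ in Theorem \ref{super} cannot be increased, and the finite-energy restriction in Theorem \ref{super}(ii) cannot be dropped.

\subsection{Ingredients of the proofs}
Theorem \ref{super} rests on a spectral gap for the linearized operator at an arbitrary finite-energy solution. Every concave function is a supersolution of the linearized Monge--Amp\`ere operator. Substituting $\phi=\rho\psi$ in the associated quadratic form therefore produces a remainder of favorable sign, and it multiplies the weight by $\rho^2$. This cancels the singular factor of $\nu$. What is left is controlled by a dimensional Brascamp--Lieb inequality.

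The gap makes each solution an attracting fixed point of an inverse iteration, of the kind introduced for $p=n$ by Abedin and Kitagawa \cite{AK} and developed in \cite{LZ,LeVar}. The basins of attraction are open, and a connectedness argument shows that there is only one.

For Theorem \ref{sub}, we combine a scaling argument, as in \cite{LeVar}, with the change of unknown $|v|^{1-p/n}$. Its analogue for the Laplacian was used by Brezis and Kamin \cite{BK}. The examples in Theorem \ref{sharp} come from a fixed point argument, from symmetry breaking, and from a Pohozaev identity.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} collects barriers and energy inequalities. Sections \ref{s3} and \ref{s4} prove uniqueness for $p<n$ and $p>n$, respectively. Section \ref{s5} proves Theorems \ref{sharp} and \ref{main}.

\section{Comparison principles, barriers, and energy inequalities}\label{s2}

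We use the following classical facts; see \cite{LeBook}.
\begin{itemize}
\item[(F1)] If $u,v\in C(\overline\Omega)$ are convex, $\mu_u\le\mu_v$, and $u\ge v$ on $\partial\Omega$, then $u\ge v$.
\item[(F2)] Every finite Borel measure on $\Omega$ equals $\mu_w$ for a unique $w\in\K$, and $|w|^n\le C\delta\,\mu_w(\Omega)$.
\item[(F3)] Monge--Amp\`ere measures converge weakly under locally uniform convergence. Hence $I$ is lower semicontinuous on $\K$. Moreover, $\mu_{v+w}\ge\mu_v+\mu_w$ and $\mu_w\ge\det D^2w\,dx$, where $D^2w$ is the almost everywhere defined Hessian.
\item[(F4)] If $w\in\K$ and $\mu_w=f\,dx$ with $f$ positive and locally Lipschitz, then $w$ is strictly convex, $w\in C^{2,\gamma}_{\rm loc}$ for $0<\gamma<1$, and $D^2w>0$. Suppose also that $w_k\in\K$, $w_k\to w$ uniformly, and $\mu_{w_k}=f_k\,dx$, where the $f_k$ are locally uniformly Lipschitz and converge to $f$. Then $w_k\to w$ in $C^2_{\rm loc}$.
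\end{itemize}
Fact (F4) follows from Caffarelli's localization theorem and his interior estimates on compactly contained sections \cite{C1,C2}.

A positive concave function on $\Omega$ is at least $c\delta$. A family in $\K$ with a common bound $|w|\le C\delta^\beta$, $\beta>0$, is relatively compact in $C(\overline\Omega)$. If $v<0$ is convex and $G$ is smooth, increasing and concave on $(0,\infty)$, then $-G(|v|)$ is convex and
\begin{equation}\label{chain}
\mu_{-G(|v|)}\ge G'(|v|)^n\mu_v.
\end{equation}
For smooth $v$, this holds because $D^2(-G(|v|))\ge G'(|v|)D^2v$. The general case follows by mollification and (F3).

\begin{thm}[Existence {\cite[Theorem 1.1(ii)--(iii)]{LeVar}}]\label{exist}
If $0\le p<n$, $\nu(\Omega)>0$ and \eqref{moment} holds, then \eqref{general} has a solution.
\end{thm}

For $a\in[0,1/2]$, we say that $\Omega$ has \emph{type $a$} if there is $R$ such that
\[
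|x-y|\le R\,\bigl((x-y)\cdot e\bigr)^a
\]
whenever $x\in\Omega$, $y\in\partial\Omega$, and $e$ is the inner unit normal of a supporting hyperplane at $y$; compare \cite{JL}. Set $\alpha_a:=2+2a(n-1)$. Every $\Omega$ has type $0$. Positive values of $a$ are needed only for Theorem \ref{sharp}(iii).

The next lemma uses barriers of the kind introduced in \cite{C1}. Taking their supremum over supporting hyperplanes is a device of \cite[Lemma 5.3]{Gu}.

\begin{lem}[Barriers]\label{barrier}
Let $\Omega$ have type $a$.
\begin{itemize}
\item[(i)] For each $\beta\in(0,1)$, there is $\Phi_\beta\in\K$ with $c\delta^\beta\le|\Phi_\beta|\le C\delta^\beta$ and $\det D^2\Phi_\beta\ge c\delta^{n\beta-\alpha_a}$ almost everywhere.
\item[(ii)] If $\beta>1$, $w\in\K$ and $\mu_w\le\delta^{n\beta-2}dx$, then $|w|\le C\delta$, with $C$ independent of $w$.
\end{itemize}
\end{lem}

\begin{proof}
Given $(y,e)$ as above, use orthonormal coordinates $(x',t)$ centered at $y$, with $t=(x-y)\cdot e$. Then $t\ge\delta$ in $\Omega$, and at any given point equality holds for some $(y,e)$.

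(i) Let $\gamma=\beta-2a$ and $\varphi_{y,e}=t^\gamma|x'|^2-Lt^\beta$. The Hessian in $x'$ is $2t^\gamma\,\mathrm{Id}$, and
\[
\det D^2\varphi_{y,e}=2^{n-1}t^{n\beta-\alpha_a}\bigl[L\beta(1-\beta)-\gamma(\gamma+1)|x'|^2t^{-2a}\bigr].
\]
Since $|x'|\le Rt^a$, for large $L$ the bracket is at least $1$, the function $\varphi_{y,e}$ is convex in $\Omega$, and $-Lt^\beta\le\varphi_{y,e}\le-Lt^\beta/2$. Hence $\Phi_\beta:=\sup_{(y,e)}\varphi_{y,e}$ is convex and
\[
-L\delta^\beta\le\Phi_\beta\le-L\delta^\beta/2.
\]
At each point the supremum is attained, by compactness, and a maximizing pair has $\delta\le t\le2^{1/\beta}\delta$. If $\Phi_\beta$ is twice differentiable at the point, then $D^2\Phi_\beta\ge D^2\varphi_{y,e}$ there. This gives the determinant bound.

(ii) The function $\varphi=t^\beta(|x'|^2+L)-L't$ satisfies
\[
\det D^2\varphi=2^{n-1}\beta t^{n\beta-2}\bigl[L(\beta-1)-(\beta+1)|x'|^2\bigr].
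\]
For large $L$, it is convex and $\det D^2\varphi\ge t^{n\beta-2}\ge\delta^{n\beta-2}$. For large $L'$, it is nonpositive on $\overline\Omega$. By (F1), $|w|\le L't$ for every $(y,e)$.
\end{proof}

The following inequality is contained in \cite[Theorem 1.2(ii)]{LeVar}; see also \cite{LZ}. We give a short proof based on the Legendre representation of the energy, for which compare \cite[Section 2]{Zhou}.

\begin{lem}\label{picone}
If $v\in\K\setminus\{0\}$ and $w\in\E$, then $\int_\Omega|w|^{n+1}|v|^{-n}\,d\mu_v\le I[w]$.
\end{lem}

\begin{proof}
For $\tau\ge0$ and $y\in\R^n$, let $F_v(\tau,y)=\max_{x\in\overline\Omega}(x\cdot y+\tau|v(x)|)$. For almost every $(\tau,y)$, the maximizer $x(\tau,y)$ is unique and $\partial_\tau F_v=|v(x(\tau,y))|$. The image of Lebesgue measure under $y\mapsto x(\tau,y)$, restricted to $\Omega$, is $\tau^n\mu_v$. If $|w|>\tau|v|$ at $x(\tau,y)$, then $F_v(\tau,y)<F_w(1,y)$. Since $F_v(0,\cdot)=F_w(0,\cdot)$, we obtain
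\begin{align*}
\frac1{n+1}\int_\Omega\frac{|w|^{n+1}}{|v|^n}\,d\mu_v
&=\int_0^\infty\tau^n\int_{\{|w|>\tau|v|\}}|v|\,d\mu_v\,d\tau\\
&\le\int_{\R^n}\int_{\{\tau:\,F_v(\tau,y)<F_w(1,y)\}}\partial_\tau F_v\,d\tau\,dy\\
&\le\int_{\R^n}\bigl(F_w(1,y)-F_w(0,y)\bigr)dy=\int_0^1\tau^nI[w]\,d\tau.\qedhere
\end{align*}
\end{proof}

For $v,w\in\E$ and $\Omega$ of type $a$, the lemma gives
\begin{gather}
\int_\Omega|w|\,d\mu_v\le I[w]^{\frac1{n+1}}I[v]^{\frac n{n+1}},\label{CS}\\
|w|^{n+1}\le C\delta\,I[w],\qquad \int_\Omega|w|^{n+1}\delta^{-\alpha_a}\,dx\le C\,I[w].\label{hardy}
\end{gather}
Indeed, \eqref{CS} follows by H\"older's inequality. For the pointwise bound at $x$, take for $v$ the cone with vertex $(x,-1)$, whose mass at $x$ is at least $c/\delta(x)$ by (F2). For the last inequality, take $v=\Phi_{1/2}$.

\section{Uniqueness of solutions for $0<p<n$}\label{s3}

\begin{proof}[Proof of Theorem \ref{sub}]
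Let $\gamma=1-p/n$, $\e>0$, and $G(s)=(s^\gamma+\e)^{1/\gamma}$. The derivative $G'(s)=(G(s)/s)^{p/n}$ is positive and decreasing. By \eqref{chain}, the convex function $v_\e=-G(|v|)$ satisfies $\mu_{v_\e}\ge|v_\e|^p\nu$. It is strictly negative on $\overline\Omega$, so $t:=\max_{\overline\Omega}|u|/|v_\e|$ is finite. Now
\[
\mu_u\le t^p|v_\e|^p\nu\le\mu_{t^{p/n}v_\e}.
\]
By (F1), $|u|\le t^{p/n}|v_\e|$. Thus $t\le t^{p/n}$, which forces $t\le1$. Letting $\e\to0$ gives $v\le u$. Two solutions can be compared in both directions, so they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Here $p<n$, and $\beta=\frac{2-\alpha}{n-p}\in(0,1)$ satisfies $n\beta-2=p\beta-\alpha$. By Lemma \ref{barrier}(i) with $a=0$, a large multiple $v$ of $\Phi_\beta$ satisfies $\mu_v\ge|v|^p\delta^{-\alpha}dx$. Apply Theorem \ref{sub}.
\end{proof}

\section{Uniqueness of solutions for $p>n$}\label{s4}

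In this section $p>n$.

\subsection{The inverse iteration}\label{iteration}
In this subsection we assume only that
\begin{equation}\label{setting}
\Omega\text{ has type }a,\qquad \nu=K\,dx,\qquad K\text{ is locally Lipschitz},\qquad 0<K\le C\delta^{-\alpha_a}.
\end{equation}
The measures in Theorem \ref{super} satisfy this with $a=0$, because $h$ is bounded and $\rho\ge c\delta$. Define
\[
J[w]=\int_\Omega|w|^{p+1}d\nu,\qquad \M=\{w\in\E:J[w]=1\},\qquad \M_\Lambda=\{w\in\M:I[w]\le\Lambda\}.
\]
By \eqref{hardy}, for $w\in\E$ and $s>0$,
\begin{equation}\label{tail}
\int_{\{\delta<s\}}|w|^{p+1}d\nu\le Cs^{\frac{p-n}{n+1}}I[w]^{\frac{p+1}{n+1}}.
\end{equation}
Thus $J$ is continuous for uniform convergence on sets of bounded energy. By \eqref{hardy} and (F3), $\M_\Lambda$ is compact in $C(\overline\Omega)$. In particular, $I$ attains its minimum on $\M$.

\begin{lem}\label{T}
For each $w\in\M$ there are unique $Tw\in\M$ and $\lambda(w)>0$ such that $\mu_{Tw}=\lambda(w)|w|^p\nu$. Both depend continuously on $w\in\M_\Lambda$. Moreover:
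\begin{itemize}
\item[(i)] $I[Tw]\le\lambda(w)\le I[w]$, and the first inequality is strict unless $Tw=w$.
\item[(ii)] Minimizers of $I$ on $\M$ are fixed points of $T$. Every orbit $(T^kw)$ has a subsequence converging uniformly to a fixed point.
\item[(iii)] For each $\beta\in(0,1)$ there are $N$ and $C$ such that $|T^Nw|\le C\delta^\beta$ for all $w\in\M_\Lambda$. If $a=0$, this also holds for $\beta=1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w\in\M_\Lambda$ and $\beta_0=\frac1{n+1}$. By \eqref{hardy}, $|w|^p\nu\le C\mu_{\Phi_{\beta_0}}$. Let $v_k\in\K$ solve $\mu_{v_k}=\mathbf 1_{\{\delta>1/k\}}|w|^p\nu$. By (F1), the $v_k$ decrease and $|v_k|\le C\delta^{\beta_0}$. H\"older's inequality and \eqref{tail} give
\[
I[v_k]\le J[v_k]^{\frac1{p+1}}\le CI[v_k]^{\frac1{n+1}}.
\]
The limit $Sw$ therefore satisfies $\mu_{Sw}=|w|^p\nu$, $|Sw|\le C\delta^{\beta_0}$ and $I[Sw]\le C$. These bounds, (F1) and (F3) show that $Sw$ and $J[Sw]$ are continuous on $\M_\Lambda$. Set
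\[
\lambda(w)=J[Sw]^{-\frac n{p+1}},\qquad Tw=\lambda(w)^{1/n}Sw.
\]
Uniqueness of the pair follows from (F1).

(i) By H\"older's inequality, $I[Tw]=\lambda(w)\int|Tw||w|^pd\nu\le\lambda(w)$, with equality only if $Tw=w$. By \eqref{CS},
\[
\lambda(w)=\int_\Omega|w|\,d\mu_{Tw}\le I[w]^{\frac1{n+1}}\lambda(w)^{\frac n{n+1}}.
\]

(ii) The first claim follows from (i). By (i) again, $T$ preserves $\M_\Lambda$, and $\lambda(Tw)<\lambda(w)$ unless $Tw=w$. At a limit point $u$ of an orbit, monotonicity and continuity give $\lambda(Tu)=\lambda(u)$.

(iii) If $w\in\M_\Lambda$ and $|w|\le C\delta^\beta$, then $\mu_{Tw}\le C\delta^{p\beta-\alpha_a}dx$. Lemma \ref{barrier}(i) gives $|Tw|\le C\delta^{\beta'}$ whenever $0<\beta'<1$ and $\beta'\le p\beta/n$. Starting from $\beta_0$, we reach any exponent below $1$ in finitely many steps. If $a=0$, we reach an exponent above $n/p$ and then use Lemma \ref{barrier}(ii).
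\end{proof}

By homogeneity, $u\mapsto\lambda(u)^{1/(p-n)}u$ is a bijection from the fixed points of $T$ onto the finite-energy solutions of \eqref{general}.

\subsection{A Brascamp--Lieb inequality}
For $h=1$ and locally Lipschitz $\psi$, the next inequality is a case of Nguyen's dimensional version \cite[Theorem 2]{Nguyen} of the Brascamp--Lieb inequality \cite{BL}. We need the weight $h$ and a necessary condition for equality. We obtain both by the same $L^2$ method, keeping the remainder terms.

\begin{lem}\label{BLlem}
Let $U\in C^2(\Omega)$ be positive and bounded, with $H:=-D^2U>0$, and let $h>0$ be log-concave. Let $\psi\in W^{1,2}_{\rm loc}(\Omega)$ satisfy $\int\psi^2U^{p-1}h\,dx<\infty$ and $\int\psi U^ph\,dx=0$. Then
\[
\mathcal D:=\int_\Omega(H^{-1}D\psi\cdot D\psi)\,U^ph\,dx-p\int_\Omega\psi^2U^{p-1}h\,dx\ge0.
\]
If $\mathcal D=0$, there is $\xi\in\R^n$ such that $\psi=-\xi\cdot DU$ and $\xi\cdot Dh=0$ almost everywhere.
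\end{lem}

\begin{proof}
First suppose that $\Omega$ is smooth, that $U,h,\psi$ are smooth on $\overline\Omega$, and that $U,h,H$ are positive there. Write $d\omega=U^{p+1}h\,dx=e^{-V}dx$ and $f=\psi/U$. Since $\int f\,d\omega=0$, the Neumann problem provides a smooth gradient field $X$, tangent to $\partial\Omega$, with
\begin{equation}\label{neumann}
\dv X-DV\cdot X=-(p+1)f.
\end{equation}
The weighted Reilly formula \cite[Theorem 1.1]{KM}, whose boundary term is nonnegative by convexity, gives
\[
\int(\dv X-DV\cdot X)^2d\omega\ge\int\bigl(|DX|^2+D^2V\,X\cdot X\bigr)d\omega.
\]
Set $b=X\cdot DU/U$. As $h$ is log-concave, $D^2V\,X\cdot X\ge(p+1)(HX\cdot X/U+b^2)$. Hence
\[
\int\frac{HX\cdot X}U\,d\omega\le\int\Bigl((p+1)f^2-b^2-\frac{|DX|^2}{p+1}\Bigr)d\omega.
\]
Testing \eqref{neumann} with $f$ gives
\[
\int\frac{X\cdot D\psi}U\,d\omega=\int\bigl((p+1)f^2+fb\bigr)d\omega.
\]
Expanding $|H^{-1/2}(D\psi-HX)|^2$ and using the last two displays, we find
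\begin{equation}\label{remainder}
\mathcal D\ge\int\Bigl(\frac{|H^{-1/2}(D\psi-HX)|^2}U+(f+b)^2+\frac{|DX|^2}{p+1}\Bigr)d\omega.
\end{equation}

In general we may assume $\mathcal D<\infty$. Exhaust $\Omega$ by smooth convex domains $\Omega_j\Subset\Omega$. Mollify $U$, $\log h$ and $\psi$ on $\overline{\Omega_j}$, and subtract a constant from the mollification of $\psi$ to restore the orthogonality condition. If the mollification radii tend to zero fast enough, these constants tend to zero and the corresponding quantities $\mathcal D_j$ tend to $\mathcal D$. Thus $\mathcal D\ge0$.

If $\mathcal D=0$, then \eqref{remainder} shows that $X_j\to H^{-1}D\psi$, $DX_j\to0$ and $f_j+b_j\to0$ in $L^2_{\rm loc}$. So the limit of $X_j$ is a constant $\xi$, and $\psi=-\xi\cdot DU$. Finally, \eqref{neumann} reads
\[
\dv X_j+X_j\cdot D\log h_j=-(p+1)(f_j+b_j),
\]
and its limit is $\xi\cdot D\log h=0$.
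\end{proof}

\subsection{The spectral gap}
Let $u$ be a fixed point of $T$, and write $U=|u|$ and $\lambda=\lambda(u)$. By (F4), $u\in C^2(\Omega)$ and $D^2u>0$. Put
\begin{equation}\label{forms}
A=\cof D^2u,\qquad dm=\frac{d\mu_u}U=\lambda U^{p-1}d\nu,\qquad Q(\phi,\eta)=\int_\Omega AD\phi\cdot D\eta\,dx,
\end{equation}
and $Q(\phi)=Q(\phi,\phi)$. We denote the scalar product and norm of $L^2(m)$ by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For the rest of this section, $K=h\rho^{-2}$ as in Theorem \ref{super}, and $a=0$.

For a positive concave function $r$, let $\sigma_r:=-\tr(AD^2r)$, where $D^2r$ is the distributional Hessian. This is a nonnegative Radon measure. Cofactor matrices of Hessians are divergence free, so mollifying $u$ shows that $Q(r,\eta)=\int\eta\,d\sigma_r$ for $\eta\in\Lip_c(\Omega)$. Taking $\eta=r\psi^2$ gives the ground state identity
\begin{equation}\label{ground}
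Q(r\psi)=\int_\Omega r^2AD\psi\cdot D\psi\,dx+\int_\Omega r\psi^2\,d\sigma_r,\qquad\psi\in\Lip_c(\Omega).
\end{equation}
Let $\Psi=|\Phi_{1/2}|$. The arithmetic--geometric mean inequality, Lemma \ref{barrier} and $K\le C\delta^{-2}$ yield
\begin{equation}\label{sigma}
\sigma_\Psi\ge n(\det D^2u)^{1-\frac1n}(\det D^2\Phi_{1/2})^{\frac1n}dx\ge c_0\Psi\,U^{1-\frac pn}\,m.
\end{equation}
By \eqref{ground} with $r=\Psi$,
\begin{equation}\label{linhardy}
Q(\phi)\ge c_0\int_\Omega\phi^2U^{1-\frac pn}\,dm,\qquad\phi\in\Lip_c(\Omega).
\end{equation}
Let $\mathcal H\subset W^{1,2}_{\rm loc}(\Omega)$ be the completion of $\Lip_c(\Omega)$ in the norm $Q^{1/2}$. Since $p>n$, the factor $U^{1-p/n}$ tends to infinity at $\partial\Omega$. By \eqref{linhardy} and Rellich's theorem, $\mathcal H$ embeds compactly in $L^2(m)$.

If $g\in C^1(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$, then
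\begin{equation}\label{trunc}
g^{(s)}:=\operatorname{sgn}(g)(|g|-s)_+\in\Lip_c(\Omega)\qquad(s>0).
\end{equation}
If $Q(g^{(s)})$ stays bounded as $s\to0$, then $g\in\mathcal H$ and $g^{(s)}\to g$ in $\mathcal H$. Since $\sigma_U=n\mu_u$, we have $Q(U^{(s)})=Q(U,U^{(s)})\le nI[u]$. Hence $U\in\mathcal H$ and
\begin{equation}\label{first}
Q(U,\eta)=n\langle U,\eta\rangle\qquad\text{for all }\eta\in\mathcal H.
\end{equation}

\begin{prop}[Spectral gap]\label{gap}
Under the hypotheses of either part of Theorem \ref{super},
\[
p_*:=\inf\{Q(\phi):\phi\in\mathcal H,\ \|\phi\|=1,\ \langle\phi,U\rangle=0\}>p.
\]
\end{prop}

\begin{proof}
Suppose $p_*\le p$. We show that both hypotheses fail.

\smallskip
\textbf{Step 1: The minimizer.} By compactness the infimum is attained at some $\phi_*$. By minimality and \eqref{first}, $Q(\phi_*,\eta)=p_*\langle\phi_*,\eta\rangle$ for all $\eta\in\mathcal H$. As $n<p$, we have $Q(\phi)\le p\|\phi\|^2$ on the span of $U$ and $\phi_*$. For $\phi\ne0$, equality requires that $p_*=p$ and that $\phi$ be a multiple of $\phi_*$.

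With $\psi=\phi/\rho$, the equation for $u$ gives
\[
\rho^2A=\lambda U^ph\,(D^2u)^{-1},\qquad\phi^2dm=\lambda\psi^2U^{p-1}h\,dx.
\]
In particular, $\int\psi U^ph\,dx$ is a well-defined linear functional of $\phi\in L^2(m)$. Choose $\phi\ne0$ in the span of $U$ and $\phi_*$ on which it vanishes. Take $\phi_j\in\Lip_c(\Omega)$ converging to $\phi$ in $\mathcal H$, and set $\psi_j=\phi_j/\rho$. For $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, \eqref{ground} gives
\[
Q(\phi_j)\ge\int\rho^2AD\psi_j\cdot D\psi_j\,dx+Q(\rho,\chi\rho\psi_j^2),\qquad Q(\rho,\chi\rho\psi_j^2)\ge0.
\]
Both inequalities pass to the limit, since $\psi_j\to\psi$ in $W^{1,2}_{\rm loc}$. By Lemma \ref{BLlem},
\[
p\|\phi\|^2\ge Q(\phi)\ge p\|\phi\|^2+\lambda\mathcal D+Q(\rho,\chi\rho\psi^2)\ge p\|\phi\|^2.
\]
So equality holds throughout. We conclude that $Q(\phi,\cdot)=p\langle\phi,\cdot\rangle$ on $\mathcal H$, that $\psi=u_\xi:=\xi\cdot Du$ for some $\xi\ne0$, and that $h$ is constant on chords parallel to $\xi$. Since $\psi$ is now known to be $C^1$, we also have
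\begin{equation}\label{vanish}
\int\chi\rho\,u_\xi^2\,d\sigma_\rho=Q(\rho,\chi\rho\psi^2)=0\qquad\text{for every }\chi.
\end{equation}

\smallskip
\textbf{Step 2: $\rho$ is the minimum of two affine functions.} By \eqref{vanish}, $\sigma_\rho=0$ on $\{u_\xi\ne0\}$. As $A>0$ and $D^2\rho\le0$, the function $\rho$ is locally affine there. On each chord parallel to $\xi$, the function $u_\xi$ is strictly increasing and changes sign. Thus each of the open sets $\{\pm u_\xi>0\}$ meets every such chord in a nonempty interval, and so is connected. Hence $\rho$ agrees on these sets with affine functions $\ell_\pm$. Their union is dense, and $\rho\le\ell_\pm$ by concavity. Therefore $\rho=\min(\ell_+,\ell_-)$.

\smallskip
\textbf{Step 3: Condition \eqref{moment} fails.} Choose a compact set $E\subset\Omega$ outside which $c_0U^{1-p/n}\ge2p$. Multiply $\Psi$ by a constant so that $|\phi|\le\Psi$ on $E$; this preserves \eqref{sigma}. The functions $\eta_j=(\phi_j-\Psi)_+\in\Lip_c(\Omega)$ satisfy
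\[
Q(\eta_j)+\int\eta_j\,d\sigma_\Psi=Q(\phi_j,\eta_j).
\]
Hence $Q(\eta_j)$ is bounded, and the right side is $p\langle\phi,\eta_j\rangle+o(1)$. By \eqref{sigma} and \eqref{linhardy}, the left side is at least $2p\int_{\Omega\setminus E}\phi_j\eta_j\,dm$. The limit $\eta=(\phi-\Psi)_+$ vanishes on $E$, so $2p\langle\phi,\eta\rangle\le p\langle\phi,\eta\rangle$. Thus $\eta=0$. Arguing likewise for $-\phi$, we get $\rho|u_\xi|\le\Psi$.

Fix a chord parallel to $\xi$, and let $t$ be the distance to one of its endpoints. For small $t$, $|u_\xi|$ is bounded away from zero, so $\rho\to0$ as $t\to0$. By Step 2, $\rho\le Ct$. Also $\delta\ge ct$ for small $t$, and $h$ is constant on the chord. Hence $\delta h\rho^{-2}$ is not integrable on any such chord, and $\int\delta\,d\nu=\infty$.
\end{proof}

\subsection{From the spectral gap to uniqueness}
Assume the hypotheses of either part of Theorem \ref{super}. Fix $\Lambda$, and take $N$ from Lemma \ref{T}(iii) with $\beta=1$. The set $\mathcal X=T^N(\M_\Lambda)$ is compact and invariant under $T$. It contains all fixed points in $\M_\Lambda$, and $|w|\le C\delta$ for $w\in\mathcal X$.

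\begin{lem}[Fixed points attract]\label{attract}
Every fixed point $u\in\mathcal X$ has a neighborhood in $\mathcal X$ on which $T^kw\to u$ as $k\to\infty$.
\end{lem}

\begin{proof}
We use the notation \eqref{forms}. Since $U\ge c\delta$, we have $|w|\le CU$ for $w\in\mathcal X$. By dominated convergence and compactness, the uniform and $L^2(m)$ topologies agree on $\mathcal X$. By Proposition \ref{gap}, it suffices to prove that
\begin{equation}\label{contract}
\limsup_{k\to\infty}\frac{\|Tw_k-u\|}{\|w_k-u\|}\le\frac p{p_*}\qquad\text{whenever }w_k\in\mathcal X\setminus\{u\},\ w_k\to u.
\end{equation}
Pass to a subsequence realizing the upper limit, and set
\[
\e_k=\|w_k-u\|,\qquad z_k=\lambda^{1/n}Sw_k,\qquad f_k=\frac{|w_k|-U}{\e_k},\qquad g_k=\frac{|z_k|-U}{\e_k}.
\]
Then $z_k\to u$ uniformly, and in $C^2_{\rm loc}$ by (F4). Since $\mu_{z_k}\le C\mu_u$, also $|z_k|\le CU$. Subtracting the equations for $z_k$ and $u$ gives
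\begin{equation}\label{difference}
\int A_kDg_k\cdot D\eta\,dx=\int c_kf_k\eta\,dm\qquad\text{for }\eta\in\Lip_c(\Omega),
\end{equation}
where
\[
A_k=\int_0^1\cof D^2\bigl((1-t)u+tz_k\bigr)\,dt,\qquad c_k=p\int_0^1\Bigl(1-t+t\frac{|w_k|}U\Bigr)^{p-1}dt.
\]
The $c_k$ are uniformly bounded, and $c_k\to p$, $A_k\to A$ locally uniformly. For a unit vector $e$ and a symmetric matrix $B$, the number $(\cof B)e\cdot e$ is the determinant of the form $B$ on $e^\perp$. Hence $\cof$ is monotone on positive matrices, and $A_k\ge A/n$.

Take $\eta=g_k^{(s)}$ in \eqref{difference}; see \eqref{trunc}. Since $\|f_k\|=1$, we get $Q(\eta)\le C\|\eta\|\le CQ(\eta)^{1/2}$. Letting $s\to0$ shows that $(g_k)$ is bounded in $\mathcal H$. Along a subsequence, $g_k\to g$ weakly in $\mathcal H$ and strongly in $L^2(m)$, and $f_k\to f$ weakly in $L^2(m)$. Then $\|f\|\le1$ and
\[
Q(g,\eta)=p\langle f,\eta\rangle\qquad\text{for all }\eta\in\mathcal H.
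\]
Taylor's formula, $|w_k|\le CU$ and $J[w_k]=J[u]$ give $\langle f_k,U\rangle=O(\e_k)$. So $\langle f,U\rangle=0$. Taking $\eta=U$ and using \eqref{first}, we get $\langle g,U\rangle=0$. Therefore
\[
p_*\|g\|^2\le Q(g)=p\langle f,g\rangle\le p\|g\|.
\]
Finally,
\[
J[z_k]=1+\tfrac{p+1}\lambda\,\e_k\langle g_k,U\rangle+O(\e_k^2)=1+o(\e_k).
\]
Since $Tw_k=J[z_k]^{-1/(p+1)}z_k$, it follows that $\|Tw_k-u\|/\e_k\to\|g\|\le p/p_*$. This is \eqref{contract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
By Lemma \ref{T}, $T$ has a fixed point. Every fixed point is convex and bounded in absolute value by $C\delta$, hence Lipschitz.

Let $u_0,u_1$ be fixed points. Normalizing $(1-t)u_0+tu_1$ gives a continuous path in $\M$ of uniformly Lipschitz functions. This path lies in some $\M_\Lambda$. By Lemma \ref{attract} and the continuity of $T$, the basin $\{w\in\M_\Lambda:T^kw\to u\}$ of each fixed point $u\in\M_\Lambda$ is open in $\M_\Lambda$. These basins are disjoint, and they cover $\M_\Lambda$ by Lemmas \ref{T}(ii) and \ref{attract}. The path therefore lies in one basin, and $u_0=u_1$. Thus, in both cases, there is exactly one solution in $\E$.

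It remains to show that under \eqref{moment} every solution $u$ belongs to $\E$. By Theorem \ref{exist} with exponent $0$, there is $w\in\K$ with $\mu_w=\nu$. For $s>0$, let $v_s=\Phi_{1/2}+s(w-1)$. Since $\mu_{\Phi_{1/2}}\ge c|\Phi_{1/2}|^n\nu$ and $w$ is bounded,
\[
\mu_{v_s}\ge\mu_{\Phi_{1/2}}+s^n\nu\ge c_1|v_s|^n\nu,
\]
with $c_1$ independent of $s$. Choose a compact set $E\subset\Omega$ outside which $|u|^{p-n}\le c_1/2$. On $E$ we have $\mu_u\le C_1\mu_{\Phi_{1/2}}$. With $t=\max_{\overline\Omega}|u|/|v_s|$, it follows that
\[
\mu_u\le(t^n/2+C_1)\,\mu_{v_s}\quad\text{in }\Omega.
\]
By (F1), $t^n\le t^n/2+C_1$. Letting $s\to0$ gives $|u|\le C\delta^{1/2}$. Hence
\[
I[u]\le C\int_\Omega\delta^{(p-3)/2}dx<\infty.\qedhere
\]
\end{proof}

\section{Nonuniqueness and nonexistence for $\alpha\ge2$}\label{s5}

\subsection{The cube}
Let $\Omega=(-1,1)^n$ and $Z=(-\frac12,\frac12)^{n-1}\times(-1,-\frac12)$, so that $\delta=1+x_n$ on $Z$. For functions continuous up to the boundary, a closely related obstruction to the following one appears in \cite[Theorem A]{Nie}.

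\begin{lem}\label{flat}
No bounded convex function $w$ on $\Omega$ satisfies $\mu_w\ge c\delta^{-2}dx$ on $Z$ with $c>0$.
\end{lem}

\begin{proof}
Since $w$ is bounded, $\partial w(Z)\subset Y:=\{|y'|\le C,\ y_n\le C\}$. The convex function
\[
F(y)=\sup_{x\in\Omega}\bigl(x'\cdot y'+(1+x_n)y_n-w(x)\bigr)
\]
is bounded on $Y$ and nondecreasing in $y_n$. If $y\in\partial w(x)$ and $F$ is differentiable at $y$, then $\partial_{y_n}F(y)=1+x_n$. Hence $\int_Z\delta\,d\mu_w\le\int_Y\partial_{y_n}F\,dy<\infty$, whereas $\int_Z\delta^{-1}dx=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)--(ii)]
(i) If $u$ were a solution, then by \eqref{chain} the function $w=-|u|^{1-p/n}$ would satisfy $\mu_w\ge c\delta^{-\alpha}dx$. This contradicts Lemma \ref{flat}.

(ii) Fix a small $\e>0$, and let $\nu_k=\mathbf 1_{\{\delta>1/k\}}\delta^{-2}dx$. For $W\in C(\overline\Omega)$ with $0\le W\le\e$, let $v\in\K$ solve $\mu_v=W^p\nu_k$, and put $b=\max|v|$. Define
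\[
\mathcal F(W)=\begin{cases}|v|+\e-b&\text{if }b\le\e,\\ \e|v|/b&\text{if }b>\e.\end{cases}
\]
By (F2) and (F3), $\mathcal F$ is a continuous compact map of $\{0\le W\le\e\}$ into itself. Schauder's theorem gives a fixed point $U_k$, which is concave with maximum $\e$. Let $u_k=-U_k$.

If $b>\e$ at the fixed point, then $u_k\in\E\setminus\{0\}$ and $\mu_{u_k}\le U_k^p\nu_k$. By \eqref{hardy},
\[
I[u_k]\le\e^{p-n}\int_\Omega U_k^{n+1}\delta^{-2}dx\le C\e^{p-n}I[u_k].
\]
This is impossible for small $\e$, independently of $k$. Hence $b\le\e$ and $\mu_{u_k}=U_k^p\nu_k$. Concavity and the central symmetry of $\Omega$ give $U_k(0)\ge\e/2$. A subsequence converges locally uniformly to a concave $U$ with
\[
0\le U\le\e,\qquad U(0)\ge\e/2,\qquad\mu_{-U}=U^p\delta^{-2}dx.
\]

We check that $U$ tends to zero at $\partial\Omega$. Otherwise there are $x^j\to y\in\partial\Omega$ with $U(x^j)\ge c>0$. After a symmetry of the cube, $y_n=-1$. For $x\in Z$, the point $(4x-x^j)/3$ lies in $\Omega$ when $j$ is large. By concavity, $U(x)\ge c/4$. This contradicts Lemma \ref{flat}.

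Thus, for every small $\e$, there is a solution with $\e/2\le|u(0)|\le\e$.
\end{proof}

\subsection{Symmetry breaking in thin domains}
Let $p>n$, $2<\alpha\le n+1$, and $a=1/\kappa=\frac{\alpha-2}{2(n-1)}$. Then $\kappa\ge2$ and $\alpha=\alpha_a$. Put
\[
\rho=1-|x'|^\kappa-|x_n|,\qquad\Omega=\{\rho>0\},\qquad\Omega_-=\Omega\cap\{x_n<0\}.
\]
The domain $\Omega$ has type $a$. To see this, let $F_\pm=|x'|^\kappa\pm x_n-1$. If $y\in\partial\Omega$, $F_\pm(y)=0$ and $x\in\Omega$, the uniform convexity of $|x'|^\kappa$ gives
\[
-DF_\pm(y)\cdot(x-y)\ge|F_\pm(x)|+c|x'-y'|^\kappa\ge c|x-y|^\kappa.
\]
The last step uses $|x_n-y_n|\le|F_\pm(x)|+\kappa|x'-y'|$. Every inner normal at $y$ is a positive multiple of a convex combination of these bounded vectors $-DF_\pm(y)$, which proves the claim.

Since $\rho$ is comparable to $\delta$, the weight $K=\rho^{-\alpha}$ satisfies \eqref{setting}. Call a function \emph{symmetric} if it is invariant under both $x'\mapsto-x'$ and $x_n\mapsto-x_n$.

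\begin{lem}\label{break}
For $K=\rho^{-\alpha}$, no minimizer of $I$ on $\M$ is symmetric.
\end{lem}

\begin{proof}
Suppose that $u$ is a symmetric minimizer. It is a fixed point of $T$, and we use the notation \eqref{forms}, with $\lambda=I[u]$.

\smallskip
\textbf{Step 1: The second variation.} Let $\eta$ be the odd extension in $x_n$ of a function in $C_c^\infty(\Omega_-)$. For small $|s|$ we have $u+s\eta\in\E$. Integration by parts gives
\[
\frac d{ds}I[u+s\eta]=-(n+1)\int_\Omega\eta\det D^2(u+s\eta)\,dx.
\]
The first variations of $I$ and $J$ vanish by oddness, and
\[
I[u+s\eta]=\lambda+\tfrac{n+1}2s^2Q(\eta)+o(s^2),\qquad J[u+s\eta]=1+\tfrac{p(p+1)}{2\lambda}s^2\|\eta\|^2+o(s^2).
\]
Minimality means that $I\ge\lambda J^{(n+1)/(p+1)}$ on $\E$. Hence the form $\mathcal Q:=Q-p\langle\cdot,\cdot\rangle$ is nonnegative on $C_c^\infty(\Omega_-)$, and so on $\Lip_c(\Omega_-)$.

\smallskip
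\textbf{Step 2: A sign-changing solution of the linearized equation.} In $\Omega_-$ the weight is $C^2$, so $u\in C^3(\Omega_-)$. Let
\[
X=(ax',1+x_n),\qquad\phi=X\cdot DU.
\]
In $\Omega_-$ we have $X\cdot D\rho=\rho$ and $2\dv X=\alpha$. Differentiating the equation gives
\[
-\tr\bigl((D^2u)^{-1}D^2\phi\bigr)=X\cdot D\log(U^p\rho^{-\alpha})+2\dv X=p\,\phi/U.
\]
Thus $\mathcal Q(\phi,\eta)=0$ for $\eta\in\Lip_c(\Omega_-)$. The function $U$ is strictly concave and symmetric. Hence $\phi(0,x_n)>0$ for $-1<x_n<0$, while
\begin{equation}\label{mid}
\phi(x',0)\le a\bigl(U(x',0)-U(0)\bigr)<0\qquad\text{for }0<|x'|<1.
\end{equation}
So $\phi$ changes sign in $\Omega_-$.

\smallskip
\textbf{Step 3: The contradiction.} For $x\in\Omega_-$, let $s=\sqrt{\rho(x)}/2$. Since $(1-as)^\kappa\le e^{-s}\le1-s+s^2/2$,
\[
\rho(x-sX(x))\ge(1-s)\rho(x)-s^2/2>0.
\]
By concavity, $0\le U(x-sX(x))\le U(x)-s\phi(x)$. Thus $\phi\le2U\rho^{-1/2}$. By Lemma \ref{T}(iii), $U\le C\rho^\beta$ for every $\beta\in(0,1)$. As $\alpha<p+1$, we may take $\beta>\max\{\frac12,\frac\alpha{p+1}\}$. Together with \eqref{mid}, this shows that $\phi_+$ tends to zero at $\partial\Omega_-$, and that
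\[
\int_{\Omega_-}\phi_+^2\,dm\le C\int_\Omega\rho^{\beta(p+1)-1-\alpha}dx<\infty.
\]
For $\tau>0$, the function $\eta_\tau=(\phi-\tau)_+$ therefore lies in $\Lip_c(\Omega_-)$. By Step 2 and dominated convergence,
\[
\mathcal Q(\eta_\tau,\eta_\tau)=p\int_{\Omega_-}\tau\eta_\tau\,dm\longrightarrow0\qquad\text{as }\tau\to0.
\]
The Cauchy--Schwarz inequality for $\mathcal Q$ now gives $\mathcal Q(\phi_+,\zeta)=0$ for all $\zeta\in C_c^\infty(\Omega_-)$. In particular, $\dv(AD\phi_+)\le0$ weakly. By the strong maximum principle, $\phi_+$ is either positive throughout $\Omega_-$ or identically zero. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $\Omega_\e=\{(x',\e x_n):x\in\Omega\}$. After this linear change of variables and multiplication of the unknown by a constant, \eqref{weighted} on $\Omega_\e$ becomes \eqref{general} on $\Omega$ with the symmetric density
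\[
K_\e(x)=\e^\alpha\dist\bigl((x',\e x_n),\partial\Omega_\e\bigr)^{-\alpha}.
\]
The vertical distance from $(x',\e x_n)$ to $\partial\Omega_\e$ is $\e\rho(x)$. As a function on $\Omega_\e$, it has Lipschitz constant at most $(1+\e^2\kappa^2)^{1/2}$. Hence
\[
\rho^{-\alpha}\le K_\e\le(1+\e^2\kappa^2)^{\alpha/2}\rho^{-\alpha}.
\]
For the weight $\rho^{-\alpha}$, the minimum of $I/J^{(n+1)/(p+1)}$ over symmetric functions in $\E\setminus\{0\}$ is attained, by the compactness of $\M_\Lambda$. By Lemma \ref{break}, it is strictly larger than the minimum over all of $\E\setminus\{0\}$. The last display shows that this remains true for $K_\e$ when $\e$ is small. A minimizer for $K_\e$ and one of its reflections are then distinct fixed points of the corresponding map $T$.
\end{proof}

\subsection{Radial solutions in the ball}

\begin{proof}[Proof of Theorem \ref{sharp}(iv)--(v)]
Write $u=-U(r)$ with $r=|x|$, and put $t=1-r$, $P=-U'$ and $k=r^{n-1}t^{-\alpha}$. Computing $\mu_u$ on concentric balls shows that the equation is equivalent to
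\begin{equation}\label{ode}
(P^n)'=nkU^p,\qquad P(0)=0.
\end{equation}
As long as $U>0$, direct differentiation gives the Pohozaev identity
\begin{equation}\label{poho}
\Pi(r):=\frac{tP^{n+1}-UP^n}{n+1}+\frac{tkU^{p+1}}{p+1}=\frac1{p+1}\int_0^r\vartheta kU^{p+1},
\end{equation}
where $\vartheta(r)=\alpha-\alpha^*+(n-1)(1-r)/r$.

(iv) Solve \eqref{ode}, with $U_+^p$ in place of $U^p$, and with $U(0)=\e$. Peano's theorem, applied to the pair $(U,P^n)$, gives a solution. It extends to $[0,1)$ because $U\le\e$. On compact subintervals, $0\le\e-U\le C\e^{p/n}$, so $U/\e\to1$ locally uniformly as $\e\to0$.

Since $\vartheta(1)<0$ and $\int_0^1k=\infty$, there is $r_0<1$ such that $\vartheta<0$ on $[r_0,1)$ and $\int_0^{r_0}\vartheta k<0$. For all small $\e$, we then have $U>0$ on $[0,r_0]$ and $\Pi(r_0)<0$. Beyond $r_0$, $\Pi$ decreases while $U>0$. At a first zero of $U$ we would have $\Pi\ge0$, so $U>0$ on $[0,1)$. If $U(1^-)>0$, then \eqref{ode} gives $P\ge ct^{(1-\alpha)/n}\ge c/t$ near $r=1$, which contradicts $\int_0^1P\le\e$. Hence $U(1^-)=0$, and every small $\e$ yields a solution.

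(v) Suppose that a radial solution exists. Now $\vartheta>0$, so $\Pi\ge c>0$ on $[1/2,1)$. By concavity and $U(1)=0$, the function $z=tP/U$ takes values in $(0,1]$ for $0<r<1$. From \eqref{ode} and the definition of $\Pi$,
\[
tz'=z\Bigl(\frac{tkU^p}{P^n}-1+z\Bigr)=\frac{p-n}{n+1}\,z(1-z)+(p+1)\frac{z\,\Pi}{UP^n}.
\]
So $z$ increases. Since $1/t$ is not integrable near $r=1$, the first term on the right forces $z\to1$. Hence $U=O(t^\gamma)$ for every $\gamma<1$, and $UP^n\le U^{n+1}t^{-n}\to0$. The second term then gives $tz'\to\infty$, which contradicts $z\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha<2$, so that $\nu=\delta^{-\alpha}dx$ satisfies \eqref{moment}. For $p<n$, existence and uniqueness follow from Theorems \ref{exist} and \ref{sub}. For $p>n$, they follow from Theorem \ref{super}(i) and Remark \ref{distrem}.

For $\alpha\ge2$, Theorem \ref{sharp} provides a domain on which the number of solutions is not one. In case (v), this is because a unique solution in the ball would be radial.
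\end{proof}

\end{document}
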